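\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Hypothesis}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\N{\mathbb N}\def\Z{\mathbb Z}
\def\<{\langle}\def\>{\rangle}\def\eps{\epsilon}
\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cN{\mathcal N}\def\cD{\mathcal D}
\def\sV{\mathsf V}\def\sH{\mathsf H}\def\sG{\mathsf G}\def\sB{\mathsf B}

\begin{document}
\title{\bf Exact moduli of continuity for the local time of superprocesses with dependent spatial motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact uniform moduli of continuity, with their constants, for the local time of a superprocess with dependent spatial motion in dimensions two and three. The moduli are respectively $r\log(1/r)$ and $\sqrt{r\log(1/r)}$ in space, and $\tau\log^2(1/\tau)$ and $\sqrt\tau\log(1/\tau)$ in time. The random medium enters the space constants but not the time constants. Away from time zero, the initial state may be any tempered measure.

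\medskip\noindent{\bf 2020 Mathematics Subject Classification}: Primary 60J68, 60J55; Secondary 60G17, 60K37.

\noindent{\bf Keywords and Phrases}: Superprocess, random medium, local time, modulus of continuity, Tanaka formula, semilinear heat equation.
\end{abstract}

\section{Introduction}

Let $\{\mu_t:t\ge0\}$ be a process with values in the positive Radon measures on $\R^d$. Its occupation measure over $[s,t]$ is $O_{s,t}=\int_s^t\mu_u\,du$, and its local time, when it exists, is the density in
\[
O_{s,t}(dx)=\Lambda^x_{s,t}\,dx .
\]

For super-Brownian motion with $d\le3$, existence and joint continuity go back to Iscoe \cite{I} and Sugitani \cite{S}, and Krone \cite{Kr} treated superdiffusions. Hambly and Koepernik \cite{HK} showed that the critical H\"older exponent in time is $(2-d/2)\wedge1$. Merle \cite{Me} found the Gaussian limit of the spatial increments at a fixed point, and Hong \cite{Ho} the behaviour near an atom of the initial measure. Perkins \cite{P88} bounded the mass of small balls uniformly in time. Cheng, Hong and Yao \cite{CHY} obtained H\"older estimates when a random environment acts on the branching.

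In the superprocess with dependent spatial motion (SDSM) of Wang \cite{W}, a common random medium moves the particles, and the branching property is lost. Dawson, Vaillancourt and Wang constructed its local time in \cite{DVW1}. Their main theorem in \cite{DVW2} asserts H\"older continuity of every order below $1$ in space and below $1/2$ in time, for $d\le3$ and under hypotheses which force $\mu_0$ to have a bounded density.

Our main result (Theorem \ref{main}) replaces these bounds, for $d=2,3$, by exact moduli of the kind known for Brownian local time \cite{R,P81}. In particular the critical exponent is $2-d/2$ in both variables and is not attained. This doubles the time exponent of \cite{DVW2} when $d=2$. It also corrects the space exponent stated there when $d=3$, which cannot exceed $1/2$. (The kernel estimate used in \cite{DVW2} for increments lacks a negative power of time that Brownian scaling requires.) We do not treat $d=1$, where $\mu_t$ itself has a density.

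The theorem is stated in Section \ref{sec2}. Section \ref{sec3} proves the space modulus. Its main point is that the medium contributes to the increments at leading order, and that this contribution is identified by a Poisson equation for the two-particle motion. Section \ref{sec4} proves the time modulus, in a frame that moves with the medium. Auxiliary proofs are collected in Section \ref{sec5}. We borrow Lindeberg's method for smoothed maxima \cite{CCK}, the comparison of log-correlated fields with trees \cite{BDG}, the completion of a martingale to a Gaussian vector \cite{EMZ}, Fourier majorants \cite{LS}, and the blow-up and global existence criteria of Kaplan \cite{Ka} and Weissler \cite{We}. The decay in Lemma \ref{pde}(a) is akin to a theorem of Kawanago \cite{Kw}.

\section{Conditions, estimates and main results}\label{sec2}

\subsection{Basic notation}

Throughout, $d\in\{2,3\}$ and $\alpha=2-d/2$. We write $\<\phi,\mu\>=\int\phi\,d\mu$ and $\mu^m=\mu^{\otimes m}$. With $I_b(x)=(1+|x|^2)^{-b/2}$, the space $M_b$ consists of the positive measures with $\<I_b,\mu\><\infty$. The standard heat kernel and semigroup are $\varphi_t$ and $P_t$. The norm of $L^p(\P)$ is $\|\cdot\|_p$, and $[N,N']_{s,t}$ is the increment over $[s,t]$ of the bracket of two martingales. For a matrix function $a$ we put $a(x;\xi)=\xi\cdot a(x)\xi$ and $a:\nabla^2=\sum a_{pq}\partial_p\partial_q$. For $0<\ell\le1$ we use the envelope
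\[
\cE_{x,\ell}(w)=(1+|w-x|/\ell)^{-k},
\]
where $k$ is large and may change from line to line. A constant $C_x$ may depend on $p$ and $\eps$ and grows at most polynomially in $|x|$.

Given a small parameter $r$, we write $X\prec y$ if $\|X\|_p\le C_{p,\eps}r^{-\eps}y$ for all $p$ and $\eps>0$, uniformly in the other parameters. A \emph{net} is a set of at most $r^{-C}$ parameter values. By the Borel--Cantelli lemma, $X\prec y$ implies that almost surely $|X|\le r^{-\eps}y$ on a whole net, for all small $r$ in a geometric sequence.

We use freely the inequalities of Sudakov--Fernique, Borell--TIS, Anderson and Burkholder--Davis--Gundy (BDG), and the exponential inequality $\P(\sup|N|\ge y,\ [N,N]\le v)\le2e^{-y^2/2v}$.

\subsection{Sufficient conditions}

\begin{hyp}\label{H1}
The $d\times d$ matrix $c$ and the vector $h$ are bounded and Lipschitz on $\R^d$, $h$ is integrable, and $a=cc^T$ is uniformly elliptic. The branching parameter is $\kappa>0$.
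\end{hyp}

These are the conditions on the coefficients in \cite{DVW1,DVW2}, where $\kappa=\gamma\sigma^2$. Put
\[
\rho_{pq}(x-y)=\int h_p(w-x)h_q(w-y)\,dw,\qquad A(x)=a(x)+\rho(0).
\]
Then $\rho$ is bounded and Lipschitz, and $\int|h(w-x)-h(w-y)|^2dw\le C|x-y|$.

\begin{hyp}\label{H2}
$\mu_0\in M_b$ for some $b\ge0$, and $I=[t_0,t_1]$, where either $t_0>0$ or $\mu_0$ has a bounded density.
\end{hyp}

Both hypotheses are in force below. Times range over $I$ and spatial parameters over a closed ball $K$. Since $I$ and $K$ are arbitrary, we enlarge them slightly without comment.

\subsection{SPDE, moments and particle systems}

The generator of the $m$-particle motion is
\[
G_m=\tfrac12\sum_iA(x_i):\nabla_i^2+\tfrac12\sum_{i\ne j}\sum_{p,q}\rho_{pq}(x_i-x_j)\partial_{ip}\partial_{jq}.
\]
It is uniformly elliptic with bounded Lipschitz coefficients. Its semigroup $P^m_t$ therefore has a density bounded by $C_m\prod_i\varphi_{C_mt}(x_i-y_i)$ on bounded time intervals \cite[IV.13]{LSU}. SDSM is the continuous $M_b$-valued Markov process constructed in \cite{DVW1}, from which we take three facts.

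\smallskip\noindent{\bf (F1)} There are a space-time white noise $W$ and a martingale measure $M$, orthogonal to $W$ and of intensity $\kappa\mu_s(dx)ds$, such that for Schwartz functions $\phi$,
\begin{gather*}
\<\phi,\mu_t\>=\<\phi,\mu_0\>+\int_0^t\<G_1\phi,\mu_s\>ds+N_t(\phi),\\
N_t(\phi)=\int_0^t\!\!\int\phi\,dM+\int_0^t\!\!\int\<h(w-\cdot)\cdot\nabla\phi,\mu_s\>W(dw,ds).
\end{gather*}
Consequently
\begin{equation}\label{br}
[N(\phi),N(\phi')]_{s,t}=\kappa\<\phi\phi',O_{s,t}\>+\int_s^t\!\!\iint\nabla\phi(w)\cdot\rho(w-w')\nabla\phi'(w')\,\mu_u(dw)\mu_u(dw')\,du .
\end{equation}

\noindent{\bf (F2)} The moment duality holds. In integrated form, with $\Pi_{ij}$ setting $x_j=x_i$, it reads
\[
\E\<f,\mu_t^m\>=\<P^m_tf,\mu_0^m\>+\frac\kappa2\sum_{i\ne j}\int_0^t\E\<\Pi_{ij}P^m_{t-s}f,\mu_s^{m-1}\>ds .
\]

\noindent{\bf (F3)} SDSM is the limit in law of critical branching particle systems. Each particle obeys $dz=c(z)d\sB+\int h(w-z)W(dw,dt)$ with its own Brownian motion $\sB$, and the branching is independent of all these noises.

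\smallskip
The case $h=0$, $c=\mathrm{Id}$, $\kappa=1$ is \emph{standard} super-Brownian motion $Z$. It is a Poisson sum of clusters with intensity $\int Z_0(dy)\N_y$. For a bounded source $f_s\ge0$, let $\Xi=\int_0^T\<f_{T-s},Z_s\>ds$. Then $\N_y(\Xi^k)=k!\,u_k(T,y)$, where
\begin{equation}\label{uk}
u_1(t)=\int_0^tP_{t-s}f_s\,ds,\qquad u_k(t)=\frac12\sum_{i=1}^{k-1}\int_0^tP_{t-s}\big(u_i(s)u_{k-i}(s)\big)ds
\end{equation}
(see \cite{LG,P02}). The sum $U=\sum_k\theta^ku_k$ is the minimal mild solution of $\partial_tU=\frac12\Delta U+\frac12U^2+\theta f$ with $U_0=0$. It satisfies $U_T(y)=\N_y(e^{\theta\Xi}-1)$ and $\E e^{\theta\Xi}=\exp\<U_T,Z_0\>$. With $u_1(t)=P_t\phi$, the same recursion gives the moments of $\<\phi,Z_T\>$ and the solution with initial value $\phi$. In both cases $P_{t-s}u_1(s)\le u_1(t)$, so by induction
\begin{equation}\label{weis}
u_k(t)\le u_1(t)\Big(\frac12\int_0^t\|u_1(s)\|_{L^\infty}ds\Big)^{k-1}.
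\end{equation}

\subsection{Sharp estimates}

The next three statements are proved in Section \ref{sec5}.

\begin{lemma}\label{mass}
For all $p\ge1$, $\eps>0$ and $\ell\le1$, we have $\big\|\sup_{t\in I}\sup_{|z-x|\le1}\<\cE_{z,\ell},\mu_t\>\big\|_p\le C_x\ell^{2-\eps}$.
\end{lemma}

\begin{proposition}\label{hold}
The local time exists and has a jointly continuous version. If $0\le t-s\le\tau\le1$ and $|x-z|\le\sqrt\tau$, then
\[
\|\Lambda^x_{s,t}\|_p\le C_x\tau^{\alpha-\eps},\qquad\|\Lambda^x_{s,t}-\Lambda^z_{s,t}\|_p\le C_x|x-z|^{\alpha-\eps}\tau^{\alpha/2}.
\]
\end{proposition}

By Kolmogorov's criterion, the H\"older norm of order $\alpha-\eps$ of $\Lambda$ on $I\times I\times B(x,1)$ has $L^p$ norm at most $C_x$. Combining this with a net, for each $\eta>0$, almost surely for small $\tau$,
\begin{equation}\label{osc}
|\Lambda^x_{s,t}-\Lambda^z_{s,t}|\le\tau^{\alpha+\eta/3}\quad\text{whenever }0\le t-s\le\tau,\ |x-z|\le\tau^{1/2+\eta}.
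\end{equation}

For $d=3$, let $u_k^*$ be given by \eqref{uk} with the source $\delta_01_{\{s\le1\}}$. Thus $U^\theta=\sum\theta^ku_k^*$ is the minimal solution of
\[
\partial_tU=\tfrac12\Delta U+\tfrac12U^2+\theta\,\delta_01_{\{t\le1\}},\qquad U_0=0 .
\]
Its blow-up threshold is the universal constant
\[
\theta_*=\sup\{\theta:\ U^\theta_t\in L^1(\R^3)\text{ for all }t>0\}.
\]

\begin{lemma}\label{pde}
Let $d=3$. Then $0<\theta_*<\infty$.

{\rm(a)} For $\theta<\theta_*$ there are $C$ and $T_0$ such that, for every bounded source with $\int f_s\le1_{\{s\le1\}}$, we have $\|U_T\|_{L^1}\le C$ for all $T$ and $\|U_T\|_{L^\infty}\le CT^{-3/2}$ for $T\ge T_0$.

{\rm(b)} For $\theta>\theta_*$ there are $v>0$ and $T\ge1$ such that $\Xi=\int_{T-1}^T\<\varphi_v,Z_s\>ds$ satisfies $\N_0(e^{\theta\Xi}-1)=\infty$.
\end{lemma}

\subsection{Tanaka representation and main result}

We use a Tanaka formula one frequency at a time. A \emph{packet of size $m$ at $(x,\ell)$} is a function $m\ell^{-d}F((\cdot-x)/\ell)$, where $F$ is real, lies in a fixed bounded subset of Schwartz space, and has Fourier support in $\{1/2\le|\xi|\le2\}$. For a packet $f$ of size $1$ at $(x,\ell)$, define $g$ and $E$ by
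\[
\hat g(\xi)=2\hat f(\xi)/A(x;\xi),\qquad E=\tfrac12(A-A(x)):\nabla^2g .
\]
Then $g$ is a packet of size $\ell^2$, $|E|\le C\ell^{1-d}\cE_{x,\ell}$, and $G_1g=E-f$. Hence (F1) gives
\begin{equation}\label{tan}
\<f,O_{s,t}\>=N_t(g)-N_s(g)+\<g,\mu_s-\mu_t\>+\<E,O_{s,t}\>.
\end{equation}

Fix a radial Schwartz function $\psi$ with $1_{B(0,1)}\le\hat\psi\le1_{B(0,2)}$. Put $\psi_j=2^{jd}\psi(2^j\cdot)$ and $\chi_j=\psi_j-\psi_{j-1}$. Let $g_j^x$ and $E_j^x$ correspond to the packet $\chi_j(x-\cdot)$ at $(x,2^{-j})$, and set
\[
\Phi(x)=\sum_{j\ge1}\int E_j^x(w)\,dw .
\]
This deterministic function vanishes when $c$ is constant. Finally define the moduli and constants
\begin{gather*}
\omega_2(r)=r\log\tfrac1r,\quad\omega_3(r)=\sqrt{r\log\tfrac1r},\qquad
\varpi_2(\tau)=\tau\log^2\tfrac1\tau,\quad\varpi_3(\tau)=\sqrt\tau\log\tfrac1\tau,\\
\sV(x)=\frac{\kappa}{(d-1)\pi^2}\max_{|e|=1}\int_{S^{d-1}}\frac{|\zeta\cdot e|^{4-d}\,d\zeta}{a(x;\zeta)A(x;\zeta)},\qquad
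\sH(x)=\frac{\kappa}{\sqrt{\det a(x)}}\times\begin{cases}1/(4\pi),&d=2,\\ 2/\theta_*,&d=3,\end{cases}
\end{gather*}
where $d\zeta$ is surface measure.

\begin{theorem}\label{main}
Assume Hypothesis \ref{H1}, let $d\in\{2,3\}$ and let $\mu_0\in M_b$. Almost surely, the following hold for all closed balls $K$ of positive radius and all $0<s<t$. The value $s=0$ is allowed if $\mu_0$ has a bounded density.

{\rm(i)} With $\sup\emptyset=0$,
\[
\lim_{\delta\downarrow0}\ \sup_{x\in K}\ \sup_{\substack{s\le u<v\le t\\v-u\le\delta}}\frac{\Lambda^x_{u,v}}{\varpi_d(v-u)}=\sup\{\sH(x):x\in K,\ \Lambda^x_{s,t}>0\}.
\]

{\rm(ii)} If $d=3$, or if $d=2$ and $c\in C^1$, then
\begin{equation}\label{space}
\lim_{\delta\downarrow0}\ \sup_{\substack{x,z\in K\\0<|x-z|\le\delta}}\frac{|\Lambda^x_{s,t}-\Lambda^z_{s,t}|}{\omega_d(|x-z|)}=\max_{x\in K}\sqrt{2d\,\sV(x)\Lambda^x_{s,t}} .
\end{equation}

{\rm(iii)} If $d=2$ and $c$ is only Lipschitz, \eqref{space} holds with the numerator replaced by
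\begin{equation}\label{corr}
\big|\Lambda^x_{s,t}-\Lambda^z_{s,t}-\Lambda^x_{s,t}(\Phi(x)-\Phi(z))\big|.
\end{equation}
Without this replacement, the left side of \eqref{space} is at least the right side and exceeds it by at most $C\max_K\Lambda_{s,t}$, with $C$ deterministic.
\end{theorem}

Thus $\Lambda$ has the joint modulus $\omega_d(|x-z|)+\varpi_d(|t-s|)$, and neither term can be improved in any region that the process visits. For standard super-Brownian motion $\sV=1/\pi$ in both dimensions. We do not have a closed form for $\theta_*$.

\section{Modulus of continuity in space}\label{sec3}

In this section $r$ is the small parameter. The first lemma shows that the medium multiplies the spectral density of the branching noise by $A/a$.

\begin{lemma}\label{cov}
Fix $\eta\in(0,1)$. Let $g,g'$ be packets of sizes $\ell^{d/2},\ell'^{d/2}$ at $(x,\ell),(x',\ell')$, where $x,x'\in B(y,r^\eta)$ and $r^3\le\ell'\le\ell\le r^\eta$. Then
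\[
\sup_{s\le t}\Big|[N(g),N(g')]_{s,t}-\Lambda^y_{s,t}\,\frac{\kappa}{(2\pi)^d}\int\frac{A(y;\xi)}{a(y;\xi)}\,\hat g(\xi)\overline{\hat g'(\xi)}\,d\xi\Big|\prec r^{\eta/2}.
\]
\end{lemma}

\begin{proof}
Put $\cE=\ell^{-d/2}\cE_{x,\ell}$ and $Q_u=\ell^{-1}\<\cE,\mu_u\>$, and define $\cE',Q'$ likewise. Lemma \ref{mass} and Proposition \ref{hold} give
\[
\sup_IQ\prec\ell^{1-d/2},\qquad\int_IQ\prec\ell^{d/2-1},\qquad\int_IQ^2\prec1,\qquad\<\cE^2,O_{t_0,t_1}\>\prec1 .
\]
Since $|w-y|\le r^\eta(1+|w-x|/\ell)$, freezing a Lipschitz coefficient at $y$ gains a factor $r^\eta$ and only lowers the exponent of the envelope. In the same way, H\"older continuity of $\Lambda$ gives
\begin{equation}\label{diag}
\sup_{s\le t}\Big|\<\phi,O_{s,t}\>-\Lambda^y_{s,t}\int\phi\Big|\prec r^{\eta/2}\qquad\text{if }|\phi|\le C\cE\cE'.
\end{equation}
This handles the first term of \eqref{br}.

In the second term, replacing $\rho(w-w')$ by $\rho(0)$ costs $Cr^\eta\int_IQQ'\prec r^\eta$. What remains is $\int_s^t\<H,\mu_u^2\>du$, where $H(w,w')=\nabla g(w)\cdot\rho(0)\nabla g'(w')$. Let $G_2^y$ be $G_2$ with its coefficients frozen at $(y,y)$. The equation $G_2^yF=-H$ is solved by
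\[
\hat F(\xi,\xi')=\frac{-2\,\xi\cdot\rho(0)\xi'\;\hat g(\xi)\hat g'(\xi')}{a(y;\xi)+a(y;\xi')+(\xi+\xi')\cdot\rho(0)(\xi+\xi')} .
\]
In the variables $(\ell\xi,\ell'\xi')$, the denominator is $\ell'^{-2}$ times a polynomial with bounded coefficients which is bounded below on the support. Hence
\[
|\nabla_w^i\nabla_{w'}^jF|\le C\ell'^2\,\ell^{-1-i}\ell'^{-1-j}\,\cE(w)\cE'(w').
\]
Write $F^\Delta(w)=F(w,w)$. It\^o's formula gives
\[
\int_s^t\<H,\mu_u^2\>du=\kappa\<F^\Delta,O_{s,t}\>+\<F,\mu_s^2-\mu_t^2\>+\int_s^t\<(G_2-G_2^y)F,\mu_u^2\>du+m_t-m_s ,
\]
where $m$ is the stochastic integral against $N$ of $F_u(w)=\int(F(w,w')+F(w',w))\mu_u(dw')$.

The second term is $\prec\ell'^2(\ell\ell')^{1-d/2}\le\ell'^{4-d}$, and the third is $\prec r^\eta$. For the martingale,
\[
|F_u|\le C\ell'^2(Q_u'\ell^{-1}\cE+Q_u\ell'^{-1}\cE'),\qquad\<|\nabla F_u|,\mu_u\>\le C\ell'Q_uQ_u'.
\]
So \eqref{br} gives $[m,m]_{t_0,t_1}\prec\ell'^{4-d}$, and BDG gives $\sup_I|m-m_{t_0}|\prec r^{\eta/2}$. Finally \eqref{diag} applies to $F^\Delta$, and
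\[
\int F^\Delta=\frac1{(2\pi)^d}\int\hat F(\xi,-\xi)\,d\xi=\frac1{(2\pi)^d}\int\frac{\xi\cdot\rho(0)\xi}{a(y;\xi)}\,\hat g\,\overline{\hat g'}\,d\xi .
\]
Adding the contributions of the two terms of \eqref{br} proves the lemma.
\end{proof}

Now let $|x-z|=r$ and $\ell=2^{-j}$. If $\ell\ge r$, then, because $A$ is Lipschitz,
\begin{equation}\label{pk}
g_j^x-g_j^z\text{ is a packet of size }r\ell\text{ at }(x,\ell),\qquad|E_j^x-E_j^z|\le Cr\ell^{-d}\cE_{x,\ell}.
\end{equation}
If $\ell<r$, we estimate the terms at $x$ and at $z$ separately. It follows that $|\Phi(x)-\Phi(z)|\le Cr\log(1/r)$, which is $o(\omega_3(r))$. All moments of a packet vanish, so
\[
\int(E_j^x-E_j^z)=\frac12\int\big(A(w)-A(x)-\nabla A(x)(w-x)\big):\nabla^2(g_j^x-g_j^z)(w)\,dw
\]
when $c\in C^1$. For $\ell\ge r$ this is $r\cdot o(1)$ as $j\to\infty$, and then $\Phi(x)-\Phi(z)=o(r\log(1/r))$. It therefore suffices to prove \eqref{space} with the numerator \eqref{corr}, and the lower bound with the original numerator.

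Fix $\eta\in(0,1/10)$. Let $j_1,j_2$ be the least integers with $2^{-j_1}\le r^\eta$ and $2^{-j_2}\le r^2$. Put
\[
N^{x,z}_{s,t}=\sum_{j_1<j\le j_2}(N_t-N_s)(g_j^x-g_j^z).
\]
Only countably many pairs $(x,z)$ will be used.

\begin{lemma}\label{dec}
There is a finite random $C$, independent of $\eta$, such that almost surely, for small $r$ and all $s\le t$ and $|x-z|=r$,
\[
\big|\Lambda^x_{s,t}-\Lambda^z_{s,t}-\Lambda^x_{s,t}(\Phi(x)-\Phi(z))-N^{x,z}_{s,t}\big|\le C\eta\,\omega_d(r).
\]
\end{lemma}

\begin{proof}
Write $O=O_{s,t}$ and $\Lambda=O*\psi_{j_1}+\sum_{j>j_1}O*\chi_j$. By H\"older continuity, the terms $j>j_2$ contribute $O(r^{2\alpha-\eps})$. Apply \eqref{tan} to the terms $j_1<j\le j_2$.

By Lemma \ref{mass} and \eqref{pk}, the boundary terms sum to at most $C\sum_j\min(1,r/\ell)\ell^{4-d-\eps}=o(\omega_d(r))$. By H\"older continuity, the terms $\<E_j^x-E_j^z,O\>$ sum to $\Lambda^x_{s,t}\sum_{j_1<j\le j_2}\int(E_j^x-E_j^z)+O(r)$. This is $\Lambda^x_{s,t}(\Phi(x)-\Phi(z))+O(j_1r)$.

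It remains to bound $r\sup|\nabla O*\psi_{j_1}|$. It is $O(r^{1-\eta})$, which suffices for $d=3$. For $d=2$ we claim that, for large $J$,
\[
|\nabla O*(\psi_J-\psi_{\lfloor J/2\rfloor})|\le CJ .
\]
Summing over such blocks then gives the required bound $Cj_1r$. To prove the claim, apply \eqref{tan} to the packets $\partial_p\chi_j(x-\cdot)$, of size $2^j$, for $J/2<j\le J$. The last two terms of \eqref{tan} are $O(1)$ for each $j$. Non-adjacent packets have disjoint spectra, so Lemma \ref{cov} bounds the bracket of the sum of the martingales by $CJ$ for $x\in2^{-3J}\Z^2$. The exponential inequality and Borel--Cantelli give the claim on this grid. It extends to all $x$ because the second derivatives are $O(4^J)$.
\end{proof}

Let $\cG$ be the centered stationary Gaussian field with spectral density
\[
\frac{4\kappa\,(\hat\psi_{j_2}-\hat\psi_{j_1})^2(\xi)}{(2\pi)^d\,a(y;\xi)A(y;\xi)} .
\]
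Take $x,z,x',z'\in B(y,r^\eta)$ with $|x-z|=|x'-z'|=r$. Each $g_j^x-g_j^z$ consists of one or two packets of $L^2$ norm $O(r^\alpha)$. Replacing $A(x)$ and $A(z)$ by $A(y)$ in its definition changes it by $O(r^{\alpha+\eta})$ in $L^2$. Summing Lemma \ref{cov} over the $O(\log^2(1/r))$ pairs of packets gives
\begin{equation}\label{gauss}
\sup_{s\le t}\Big|[N^{x,z},N^{x',z'}]_{s,t}-\Lambda^y_{s,t}\,\E(\cG_x-\cG_z)(\cG_{x'}-\cG_{z'})\Big|\prec r^{2\alpha+\eta/2}.
\end{equation}
We compute the variance in polar coordinates, using $\int_0^\infty2(1-\cos\lambda u)u^{-2}du=\pi|\lambda|$ when $d=3$. The result is
\begin{equation}\label{var}
\E(\cG_x-\cG_z)^2\le(\sV(y)+o(1))\,\sigma_r^2,\qquad\sigma_r^2=\omega_d(r)^2/\log(1/r).
\end{equation}

The lower bound needs two general lemmas, proved in Section \ref{sec5}.

\begin{lemma}\label{tree}
Consider either $[0,R]^2$ with $\mathsf d=|x-x'|$, or $[0,R]\times[0,\sqrt R]^2$ with $\mathsf d=|t-t'|+|x-x'|^2$. There is a set of at most $(R/r)^2$ points with the following property. Every centered Gaussian field with $\E(\sG_p-\sG_q)^2\ge2v(\log(\mathsf d(p,q)/r)-C)$ for $\mathsf d(p,q)\ge r$ satisfies, on this set,
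\[
\E\max\sG\ge(2\sqrt v-o(1))\log(R/r)\qquad\text{as }R/r\to\infty .
\]
\end{lemma}

\begin{lemma}\label{lind}
For each $n$, let $\cN$ be a continuous martingale on $[s,t_1]$ with at most $e^{Cn}$ coordinates. Let $\Theta$ be continuous, adapted and nondecreasing, with $\cN_s=0$ and $\Theta_s=0$. Let $\sG$ be centered Gaussian with covariance $\Sigma$, where $\Sigma_{ii}\le Cn$. Suppose that, for some $\eps>0$, with probability tending to one,
\[
\max_{i,j}\sup_t\big|[\cN^i,\cN^j]_{s,t}-\Theta_t\Sigma_{ij}\big|<e^{-\eps n}.
\]
Fix $\lambda>0$ and let $\zeta=\inf\{t:\Theta_t=\lambda\}$. Then, uniformly in $q$ and in deterministic vectors $\mathsf b$,
\[
\P\big(\zeta\le t_1,\ \max_i|\cN^i_\zeta+\mathsf b_i|\le q\big)\le\P\big(\sqrt\lambda\max_i|\sG_i|\le q+2\big)+o(1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}, parts {\rm(ii)} and {\rm(iii)}]
\emph{Upper bound.} For each $k$, consider the pairs in $2^{-k(1+\eta)}\Z^d$ at distance $r\in[2^{-k-2},2^{1-k}]$. There are $O(r^{-d(1+2\eta)})$ of them. By \eqref{gauss} with $y=x$ and by \eqref{var}, eventually all of them satisfy
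\[
[N^{x,z},N^{x,z}]_{s,t}\le(\sV(x)\Lambda^x_{s,t}+\eps)\sigma_r^2\quad\text{for all }s\le t .
\]
For a Brownian motion $\sB$, Borell--TIS on cells of mesh $\eps/2$ gives, for large $q$,
\[
\P\big(\exists\,u\le u'\le L:\ |\sB_{u'}-\sB_u|>q\sqrt{u'-u+\eps}\big)\le C_{L,\eps}\,e^{-(q-C_{L,\eps})^2/2}.
\]
Write $N^{x,z}/\sigma_r$ as a time-changed Brownian motion, take $q^2=2d(1+3\eta)\log(1/r)$, and apply Borel--Cantelli for each integer $L$. Eventually
\[
|N^{x,z}_{s,t}|\le\sqrt{2d(1+3\eta)(\sV(x)\Lambda^x_{s,t}+2\eps)}\;\omega_d(r)\quad\text{for all }s\le t .
\]
Rounding an arbitrary pair to the grid changes \eqref{corr} by $O(r^{(1+\eta)(\alpha-\eps)})$, which is $o(\omega_d(r))$ for small $\eps$. Apply Lemma \ref{dec} and let $\eps,\eta\to0$.

\emph{Lower bound.} Fix rational $y$, $s$ and $\lambda>0$, and let $e$ attain the maximum in $\sV(y)$. Put $\sG_x=r^{-\alpha}(\cG_x-\cG_{x+re})$. We choose points $x_i\in B(y,r^\eta/2)$ as follows.

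If $d=3$, take the points of $r^{1-\eta}\Z^3$. There are about $r^{-3(1-2\eta)}$ of them. After the substitution $\xi\to\xi/r$, the spectral density of $\sG$ converges in $L^1$, with limiting mass $\sV(y)$. The Riemann--Lebesgue lemma then shows that the covariances between distinct points tend to $0$ uniformly. Sudakov--Fernique compares $\sG$ with independent variables.

If $d=2$, let $r\le|x-x'|\le r^\eta$ and keep only the frequencies $C/|x-x'|\le|\xi|\le1/r$. This gives
\[
\E(\sG_x-\sG_{x'})^2\ge\frac{2\kappa}{\pi^2}\int_{S^1}\frac{(\zeta\cdot e)^2}{a(y;\zeta)A(y;\zeta)}\int_{C/|x-x'|}^{1/r}\big(1-\cos(u\,\zeta\cdot(x-x'))\big)\frac{du}u\,d\zeta-C .
\]
The cosine contributes at most $C+C\log(|x-x'|/|\zeta\cdot(x-x')|)$ to the inner integral, and this has a bounded integral in $\zeta$. So Lemma \ref{tree} applies with $v=\sV(y)$ and $R=r^\eta/4$, and supplies the points.

In both cases Borell--TIS shows that, with probability tending to one,
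\[
\max_i\sG_{x_i}\ge(1-3\eta)\sqrt{2d\,\sV(y)}\;r^{-\alpha}\omega_d(r).
\]
By \eqref{gauss}, Lemma \ref{lind} applies with $n=\log(1/r)$, $\cN^i_t=r^{-\alpha}N^{x_i,x_i+re}_{s,t}$ and $\Theta_t=\Lambda^y_{s,t}$. Take $\mathsf b=0$ for the numerator \eqref{corr}, and $\mathsf b_i=r^{-\alpha}\lambda(\Phi(x_i)-\Phi(x_i+re))$ for the original one. Use Lemma \ref{dec}, pass to a subsequence of $r$, and let $\eta\to0$. Almost surely on $\{\zeta\le t_1\}$, the left side of \eqref{space} for the interval $[s,\zeta]$ and any ball around $y$ is then at least $\sqrt{2d\,\sV(y)\lambda}$, with either numerator.

Now take any interval $[s',t]$ and a rational $y$ interior to $K$ with $\Lambda^y_{s',t}>0$. Choose $s>s'$ and $\lambda<\Lambda^y_{s,t}$ so that $\Lambda^y_{s',s}$ and $\Lambda^y_{\zeta,t}$ are small. On a small ball around $y$, the upper bound makes the contributions of $[s',s]$ and $[\zeta,t]$ small. The triangle inequality and the continuity of $\sV\Lambda$ finish the proof.
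\end{proof}

\section{Modulus of continuity in time}\label{sec4}

In this section $\tau$ is the small parameter and $n=\log(1/\tau)$. Fix $x_*$ and $[s_1,s_2]\subset(t_0,t_1)$, and put $\Omega_*=\{\Lambda^{x_*}_{s_1,s_2}>0\}$. The letter $D$ denotes a neighbourhood of $[s_1,s_2]\times\{x_*\}$. By continuity and rational approximation, part (i) of Theorem \ref{main} follows from two almost sure statements:

\smallskip\noindent{\bf (U)} $\Lambda^x_{t,t+\tau}\le(\sH(x)+o(1))\varpi_d(\tau)$, uniformly on $I\times K$.

\noindent{\bf (L)} On $\Omega_*$, for every $D$, we have $\limsup_{\tau\to0}\sup_{(t,x)\in D}\Lambda^x_{t,t+\tau}/\varpi_d(\tau)\ge\sH(x_*)$.

\subsection{Comparison with super-Brownian motion}

Write $f^\varrho(w)=\sup_{|w'-w|\le\varrho}f(w')$. The next lemma is proved in Section \ref{sec5}.

\begin{lemma}\label{couple}
Let $\nu\in M_b$, $y\in K$, $S\le\delta^2\le1$ and $\varrho>0$. One can construct on one probability space:
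\begin{itemize}
\item an SDSM $\mu$ started at $\nu$, and a Brownian motion $\beta$ with covariance $\rho(0)$;
\item a super-Brownian motion $Z$, independent of $\beta$, with generator $\frac12a(y):\nabla^2$ and rate $\kappa$, started at the restriction of $\nu$ to $B(y,\delta)$;
\item a variable $\cD\ge0$ with $\E\cD\le C_p\<I_b,\nu\>\big((S\delta/\varrho^2)^p+(S/\delta^2)^p\big)$ for all large $p$.
\end{itemize}
For all intervals $J\subset[0,S]$ and all $f\ge0$ in $C_c(\R^d)$, they satisfy
\begin{align}
\int_J\<f(\cdot+\beta_s),Z_s\>ds&\le\int_J\<f^\varrho,\mu_s\>ds+\|f\|_{L^\infty}\cD,\label{ca}\\
\int_J\<f,\mu_s\>ds&\le\int_J\<f^\varrho(\cdot+\beta_s),Z_s\>ds+\|f\|_{L^\infty}\cD\quad\text{if }\operatorname{supp}f\subset B(y,\delta/2).\label{cb}
\end{align}
\end{lemma}

The rescaled process $\tilde Z_s(\cdot)=(\kappa\tau)^{-1}Z_{\tau s}(y+\sqrt\tau\,a(y)^{1/2}\,\cdot)$ is standard. Occupation densities of $Z$ are $\kappa\tau^\alpha/\sqrt{\det a(y)}$ times those of $\tilde Z$.

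\begin{lemma}\label{cluster}
Fix $\eps\in(0,1)$ and $v>0$. Suppose that along a sequence $\tau\to0$ there are $1\le T\le\tau^{-\eps/100}$ and $q\ge1$ with $\N_0(\int_{T-1}^T\<\varphi_v,Z_s\>ds>q)\ge\tau^{2-\eps}$. Put $\hat q=\kappa\tau^\alpha q/\sqrt{\det a(x_*)}$. Then along this sequence, for every $D$,
\[
\P\big(\Omega_*,\ \sup\nolimits_D\Lambda^x_{t,t+\tau}<(1-\eps)\hat q\big)\to0 .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{couple} with $y=x_*$, $S=T\tau$, $\delta=\tau^{\eps/10}$ and $\varrho=\tau^{1/2+\eps/100}$. Put $B=B(x_*,\delta)$ and $J=[S-\tau,S]$. Let $k$ be the centered Gaussian density with covariance $v\tau a(x_*)$. Fix $\varsigma>0$, independent of $\tau$, such that $\bar k=k^{2\varsigma\sqrt\tau}$ has integral at most $1+\eps/2$.

Suppose $\nu(B)\le1$ and $\<I_b,\nu\>\le1/\tau$. By the cluster representation, with probability at least $1-\exp(-\tau^{1-\eps}\nu(B)/\kappa)$ some $x\in B$ has $\int_J\<k(\cdot-x),Z_s\>ds>\hat q$. Independently, with probability bounded below, $|\beta_{S-\tau}|\le\delta$ and $|\beta_s-\beta_{S-\tau}|\le\varsigma\sqrt\tau$ on $J$. Apply \eqref{ca}, extended by monotone convergence, to $k^{\varsigma\sqrt\tau}(\cdot-x-\beta_{S-\tau})$. Since $\P(\cD>\tau^5)\le\tau^5$, the event
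\[
\mathcal A=\Big\{\exists\,x'\in B(x_*,2\delta):\ \int_J\<\bar k(\cdot-x'),\mu_s\>ds\ge\hat q-\tau^2\Big\}
\]
has probability at least $c_1\tau^{1-\eps}\nu(B)-\tau^5$, with $c_1>0$. The tail of $\bar k$ beyond distance $\delta$ is negligible. So, for small $\tau$, $\mathcal A$ forces the local time over $J$ to reach $(1-\eps)\hat q$ somewhere in $B(x_*,3\delta)$.

For an offset $u\in[0,S)$, let $\mathcal A_j$ be $\mathcal A$ shifted to start at time $s_1+u+jS\in[s_1,s_2]$. Let $p_j$ be its conditional probability given the past at that time. The average over $u$ of $\sum_j\mu_{s_1+u+jS}(B)$ is $O_{s_1,s_2}(B)/S$, which on $\Omega_*$ is of order $\delta^d/S$. Each such sum is eventually $O(1/S)$, and the two conditions on $\nu$ eventually hold at all times. Therefore, on $\Omega_*$ and for small $\tau$, a fraction at least $\tau$ of the offsets satisfy $\sum_jp_j\ge\tau^{-\eps/2}$. For a fixed offset, the probability that this inequality holds and no $\mathcal A_j$ occurs is at most $\exp(-\tau^{-\eps/2})$. Fubini's theorem finishes the proof.
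\end{proof}

\subsection{Dimension three}

\begin{proof}[Proof of {\rm(L)}]
Let $\theta'>\theta>\theta_*$ and take $\Xi$ from Lemma \ref{pde}(b). Since $\N_0(\Xi)<\infty$, there are arbitrarily large $q$ with $\N_0(\Xi>q)\ge e^{-\theta'q}$. Define $\tau$ by $\theta'q=(2-\eps)n$ and apply Lemma \ref{cluster}. Then let $\eps\to0$ and $\theta'\downarrow\theta_*$.
\end{proof}

\begin{proof}[Proof of {\rm(U)}]
Fix $\theta<\theta_*$ and $\eta\le1/20$. Put $S=\tau^{1-\eta}$, $\delta=\sqrt S\,\tau^{-\eta/10}$ and $\varrho=\tau^{3/5}$. Let $y\in\frac12\tau^{1/2+\eta}\Z^3$ and $t\in\tau^{1+\eta}\Z$, $t\ge0$. Let $f$ be a fixed continuous probability density on the unit ball, rescaled to $B(y,\tau^{1/2+\eta})$. Then $\int f^\varrho=1+o(1)$. By \eqref{osc}, $\Lambda^x_{t,t+\tau}=\<f,O_{t,t+\tau}\>+o(\sqrt\tau)$ on this ball.

Put $s_0=(t+\tau-S)^+$ and condition on $\cF_{s_0}$. By Lemma \ref{mass}, we may assume that $\mu_{s_0}(B(y,\delta))\le\delta^2\tau^{-\eta/10}$ and $\<I_b,\mu_{s_0}\>\le\tau^{-\eta}$. Apply \eqref{cb} from time $s_0$. Its error term exceeds $\tau$ with probability less than $\tau^{10}$. Given $\beta$, its main term is
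\[
(1+o(1))\,\kappa\sqrt{\tau/\det a(y)}\;\Xi,
\]
where $\Xi$ is the functional of $\tilde Z$ for a source as in Lemma \ref{pde}(a), with $T=(t+\tau-s_0)/\tau$. By that lemma, whatever the path $\beta$,
\[
\<U_T,\tilde Z_0\>\le\mathsf m_y:=\begin{cases}C\tau^{3\eta/2-1}\mu_{s_0}(B(y,\delta)),&s_0>0,\\C\sqrt\tau,&s_0=0,\end{cases}
\]
where the second case uses the bounded density. For small $\tau$ we have $\mathsf m_y\le1$ and $\sum_y\mathsf m_y\le C\tau^{-1-6\eta}$. Markov's inequality for $e^{\theta\Xi}-1$ gives $\P(\Xi>q)\le C\mathsf m_ye^{-\theta q}$ for $q\ge1$. With $\theta q=(2+8\eta)n$, the sum of these probabilities over $y$ and $t$ is $O(\tau^\eta)$.

Apply Borel--Cantelli along $\tau=(1-\eta)^j$. Every short interval lies in a grid interval which is longer by a factor $1+O(\eta)$. Letting $\eta\to0$ and $\theta\uparrow\theta_*$ gives (U).
\end{proof}

\subsection{Dimension two}

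Let $\varphi^y_u$ be the centered Gaussian density with covariance $ua(y)$, and put
\[
Y(s,x,u)=\<\varphi^x_u(x-\cdot),\mu_s\>.
\]
We shall use $\kappa(\varphi^y_u)^2=\sH(y)u^{-1}\varphi^y_{u/2}$ and $\varphi^y_{u/2}\le2\varphi^y_u$. By Lemma \ref{mass}, almost surely for small $\tau$ and $\tau^4\le u\le1$,
\begin{equation}\label{lip}
\<\varphi^y_u(x-\cdot),\mu_s\>\ \text{is $\tau^{-\eps}$-Lipschitz in $x/\sqrt u$, in $\log u$ and in $y$.}
\end{equation}
This lets us round $x$, $u$ and $y$ to a net.

\medskip\noindent{\bf The moving frame.} Fix $\eta\in(0,1]$, a time $s_0$ and a point $y$. Put $\beta_s=\int_{s_0}^s\int h(w-y)W(dw,du)$. For $t\le s_0+\tau^\eta$, $|x-y|\le\tau^{\eta/3}$ and $s_0\le s\le t-\tau^3$, let
\[
\phi_s=\varphi^y_{t-s}(x+\beta_s-\cdot),\qquad F_s=\<\phi_s,\mu_s\>,\qquad m_s=\int_{s_0}^s\!\int\phi_u\,dM .
\]
Write $\Gamma(z)=\int(h(w-z)-h(w-y))^{\otimes2}dw$, so that $|\Gamma(z)|\le C|z-y|$. By (F1) and It\^o's formula,
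\[
dF_s=dm_s+\tfrac12\<(a-a(y)+\Gamma):\nabla^2\phi_s,\mu_s\>ds+\int\<(h(w-\cdot)-h(w-y))\cdot\nabla\phi_s,\mu_s\>W(dw,ds).
\]
We have $\sup|\beta|\prec\tau^{\eta/2}$. By Lemma \ref{mass}, both the total drift and the bracket of the last term are therefore $\prec\tau^{\eta/3}\int ds/(t-s)\prec\tau^{\eta/3}$. Thus, uniformly in $s$ and over any net of data $(s_0,y,t,x)$,
\begin{equation}\label{frame}
\begin{gathered}
F_s=F_{s_0}+m_s+o(1)=Y(s,x+\beta_s,t-s)+o(1),\\
d[m,m]=\frac{\sH(y)}{t-s}\<\varphi^y_{(t-s)/2}(x+\beta_s-\cdot),\mu_s\>\,ds .
\end{gathered}
\end{equation}
This holds almost surely along $n\in\N$, and in probability as $\tau\to0$. Windows that would begin before time $0$ are started at $s_0=0$. This happens only when $\mu_0$ has a bounded density, and then $F_{s_0}\le C$.

Let $\gamma,R,q>0$ be constants, and consider the event that
\[
d[m,m]\le\gamma(t-s)^{-1}(F_{s_0}+m_s+R)\,ds\quad\text{up to time }t-\tau .
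\]
The function $\lambda_s=2/(\gamma\log\frac1{t-s})$ solves $\lambda'=-\gamma\lambda^2/(2(t-s))$. On this event, the increment of $\lambda_s(F_{s_0}+m_s+R)$ is therefore at most $\int\lambda\,dm-\frac12\int\lambda^2d[m,m]$. The supremum of the latter exceeds $qn$ with probability at most $\tau^q$. Outside this exceptional set, the event implies
\begin{equation}\label{feller}
F_{s_0}+m_s\le\eta^{-1}(F_{s_0}+R)+\gamma qn^2/2\qquad\text{for all }s\le t-\tau .
\end{equation}

\noindent{\bf Step 1: the order of $Y$.} For $n\in\N$, let $Y_n^*$ be the supremum of $Y(s,x,u)$ over $e^{-n}\le u\le1$ and over $(s,x)$ within $1/n$ of $I\times K$. By \eqref{frame} and $\varphi^y_{u/2}\le2\varphi^y_u$, we may use \eqref{feller} with $\eta=1/2$, $\gamma=2\sup\sH$ and $R=1$. Take windows with $t-s_0\ge\sqrt\tau/2$ or $s_0=0$, and take $q$ large enough for Borel--Cantelli over a fine net. Eventually
\[
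Y_n^*\le2Y^*_{\lceil n/2\rceil+2}+Cn^2 .
\]
Hence $\limsup Y_n^*/n^2\le C_0$ almost surely, for a deterministic $C_0$.

\medskip\noindent{\bf Step 2: regularity of $Y$.} There is a constant $C_1$ such that, for each small $\eta$, almost surely for small $\tau$,
\begin{equation}\label{reg}
|Y(s,x,u)-Y(s',x',u')|\le C_1\sqrt\eta\,n^2
\end{equation}
whenever $u,u'\in[\tau^{1+\eta},\tau^{1-\eta}]$ and $|s-s'|+|x-x'|^2\le\tau^{1-\eta}$.

To see this, represent both quantities by \eqref{frame} in a common window of length about $\tau^{1-2\eta}$. Since $|\beta_s-\beta_{s'}|\le\tau^{(1-\eta)/2-\eps}$, the two initial values differ by $o(1)$ by \eqref{lip}, or are both bounded if $s_0=0$. By Step 1, both martingales have bracket at most $Cn^2\log(\tau^{-3\eta})=C\eta n^3$. The exponential inequality over a net bounds them by $C\sqrt\eta\,n^2$. This proves \eqref{reg} for integer $n$, and doubling $\eta$ covers real $n$.

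By \eqref{osc}, $\Lambda^x_{t,t+\tau}=\int_t^{t+\tau}Y(s,x,\tau^{1+\eta})ds+o(\tau)$. Applying \eqref{reg} and letting $\eta\to0$, we get, uniformly on $I\times K$,
\begin{equation}\label{red}
\tau^{-1}\Lambda^x_{t,t+\tau}=Y(t,x,\tau)+o(n^2).
\end{equation}

\noindent{\bf Step 3: proof of (U).} Fix a small $\eta$. By \eqref{reg} at scale $u$, we have $Y(s,x,u/2)=Y(s,x,u)+o(\log^2(1/u))$. So \eqref{feller} applies with $\gamma=\sH(y)$ and $R=\eta^2n^2$. Take
\[
s_0\in\tfrac14\tau^\eta\Z,\qquad y\in\tau^{\eta/2}\Z^2,\qquad t\in\tau\Z,\qquad x\in\sqrt\tau\,\Z^2,
\]
with $t-s_0\ge\tau^\eta/2$ or $s_0=0$. There are $O(\tau^{-2-\eta/3})$ admissible choices, so $q=2+\eta$ suffices for Borel--Cantelli. Step 1 gives $F_{s_0}\le C\eta^2n^2$. Hence eventually $F_s\le(\sH(y)+C\eta)n^2$ for all these data and all $s\le t-\tau$.

Given any $(s,x')$, choose data with $t-s\in[\tau,2\tau]$ and $|x+\beta_s-x'|\le\sqrt\tau$. Then \eqref{reg} gives $Y(s,x',\tau)\le(\sH(x')+C\eta+o(1))n^2$. Now (U) follows from \eqref{red}.

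\medskip\noindent{\bf Step 4: a first lower bound.} Say that $\lambda>0$ is \emph{attained} if, for every $D$,
\[
\P\big(\Omega_*,\ \sup\nolimits_DY(\cdot,\cdot,\tau)<\lambda n^2\big)\to0\quad\text{as }\tau\to0 .
\]
We show that some $\lambda$ is attained. Let $T=\tau^{-1/200}$ and $\Xi=\int_{T-1}^T\<\varphi_1,Z_s\>ds$. By \eqref{weis}, $u_k(T,0)\le C^kn^{k-1}/T$.

Each $u_k(t)$ is a mixture of densities $\varphi_v$ with $v\le t+1$. Its mass $\bar u_k(t)$ therefore satisfies $\bar u_k'\ge\frac1{8\pi(t+1)}\sum_i\bar u_i\bar u_{k-i}$. By induction, $\bar u_k(t)\ge(\frac1{8\pi}\log\frac{t+1}2)^{k-1}$ for $t\ge1$. Hence $u_k(T,0)\ge C^{-k}n^{k-1}/T$. In the Cauchy--Schwarz bound
\[
\N_0(\Xi^k)\le q^{k-1}\N_0(\Xi)+\N_0(\Xi^{2k})^{1/2}\,\N_0(\Xi>q)^{1/2},
\]
take $q=c_1kn$ with $c_1$ small and $k\ge2$. This gives $\N_0(\Xi>q)\ge C^{-k}/(nT)$. With $k=\lfloor c_2n\rfloor$ and $c_2$ small, the last quantity exceeds $\tau^{3/2}$, and $q$ has order $n^2$. Lemma \ref{cluster} with $\eps=1/2$ and \eqref{red} give the claim.

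\medskip\noindent{\bf Step 5: proof of (L).} Assume $\P(\Omega_*)>0$, and let $\lambda^*\in(0,C_0]$ be the supremum of the attained values. We show that, for all small $\eta$ and with $C$ independent of $\eta$,
\begin{equation}\label{imp}
(1+\eta)^2\lambda^*\ge\lambda^*+2\eta\sqrt{\lambda^*\sH(x_*)}-C\eta^{5/4}.
\end{equation}
Letting $\eta\to0$ gives $\lambda^*\ge\sH(x_*)$, and (L) then follows from \eqref{red}.

Let $\lambda<\lambda^*$, and let $D'$ be a small neighbourhood with closure inside $D$. By \eqref{reg}, on $\Omega_*$ and with probability tending to one, some point $(s_0,y)\in D'$ of the grid $\tau\Z\times\sqrt\tau\Z^2$ has $Y_0:=Y(s_0,y,\tau)\ge\lambda n^2$. Take the first such point, ordering by time first, and condition on $\cF_{s_0}$.

Put $\tau'=\tau^{1+\eta}$. Let $(t_i,x_i)$ be the points of Lemma \ref{tree} in $[s_0+\tau/2,s_0+\tau]\times(y+[0,\sqrt{\tau/2}]^2)$, with $R=\tau/2$ and $r=\tau'$. There are at most $\tau^{-2\eta}$ of them. Let $\phi^i,F^i,m^i$ be the corresponding processes, stopped at $t_i-\tau'$. By \eqref{reg}, $F^i_{s_0}=Y_0+o(n^2)$. Define the deterministic covariance matrix
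\[
\Sigma_{ij}=\kappa\int_{s_0}^{t_i\wedge t_j-\tau'}\!\!\int\phi^i_s\phi^j_s\,dw\,ds=\kappa\int_{s_0}^{t_i\wedge t_j-\tau'}\varphi^y_{t_i+t_j-2s}(x_i-x_j)\,ds .
\]
Direct integration gives
\[
\Sigma_{ii}=\sH(y)\eta n+O(1),\qquad\Sigma_{ij}\le\sH(y)\log\frac{\tau}{|t_i-t_j|+|x_i-x_j|^2+\tau'}+C .
\]
So Lemma \ref{tree} applies to $\Sigma$ with $v=\sH(y)$.

The terminal bracket matrix $\mathsf Q$ of $(m^i)$ is given by the first formula for $\Sigma$, with $\mu_s(dw)$ in place of $dw$. Replace $\mu_s$ by the function $\mu_s*\varphi^y_u$, where $u=\tau^{1+10\eta}$. By Taylor's formula and Lemma \ref{mass}, each entry changes by at most $\tau^{1-\eps}u/\tau'^2\le\tau^{7\eta}$. The matrix therefore changes by $o(1)$ in operator norm. By \eqref{reg} and \eqref{lip}, this function is within $C\sqrt\eta\,n^2$ of $Y_0$ where $|w-y|^2\le\tau^{1-\eta}$, and other $w$ contribute negligibly. Hence, with probability tending to one,
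\[
\mathsf Q\le\Sigma':=(Y_0+C\sqrt\eta\,n^2)\Sigma+\mathrm{Id}\quad\text{as quadratic forms},\qquad\Sigma'_{ii}-\mathsf Q_{ii}\le C\eta^{3/2}n^3 .
\]

Stop $m$ at the infimum of the times at which its bracket matrix fails to be at most $\Sigma'$. Then $\mathsf Q\le\Sigma'$ holds surely, and nothing changes on the event above. Add to the terminal value the vector $(\Sigma'-\mathsf Q)^{1/2}\xi$, where $\xi$ is an independent standard Gaussian vector. The exponential martingale shows that the sum has characteristic function $\exp(-\vartheta\cdot\Sigma'\vartheta/2)$, so it is exactly Gaussian with covariance $\Sigma'\ge\lambda n^2\Sigma$.

By Lemma \ref{tree} and Borell--TIS, the maximum of this sum is at least $(2\eta\sqrt{\lambda\sH(y)}-o(1))n^2$ with probability tending to one. A union bound shows that all coordinates of the added vector are at most $C(\eta^{3/2}n^3\cdot\eta n)^{1/2}=C\eta^{5/4}n^2$ in absolute value. By \eqref{frame},
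\[
\sup_DY(\cdot,\cdot,\tau')\ge\big(\lambda+2\eta\sqrt{\lambda\sH(y)}-C\eta^{5/4}-o(1)\big)n^2 .
\]
Since $\log(1/\tau')=(1+\eta)n$, shrinking $D'$ and letting $\lambda\uparrow\lambda^*$ gives \eqref{imp}. This completes the proof of Theorem \ref{main}.\qed

\section{Proofs}\label{sec5}

\subsection{Proof of Lemma \ref{mass}}

Iterating (F2) with the Gaussian bound on $P^m_t$ gives $\E\<\phi,\mu_t\>^m\le C_m\E\<\phi,Z_{C_mt}\>^m$ for $\phi\ge0$, where $Z$ is standard and starts at $\mu_0$. Take $\phi=\ell^d\varphi_{\ell^2}(x-\cdot)$. Hypothesis \ref{H2} gives $\<P_{C_mt}\phi,\mu_0\>\le C_x\ell^d$ for $t\in I$. Also $\int_0^{C_mt_1}\|P_s\phi\|_{L^\infty}ds\le C\ell^2\log(2/\ell)$. By \eqref{weis}, the $k$th cumulant of $\<\phi,Z_{C_mt}\>$ is at most $C_x(\ell^2\log(2/\ell))^k$. Therefore
\[
\|\mu_t(B(x,\ell))\|_m\le C_x\ell^2\log(2/\ell).
\]

Now let $\phi$ be a smooth cutoff between $B(x,\ell)$ and $B(x,2\ell)$. By (F1) and BDG, the oscillation of $\<\phi,\mu_t\>$ over a time interval of length $\ell^8$ has $L^p$ norm at most $C_x\ell^2$. Taking the maximum over $O(\ell^{-8-d})$ intervals and balls costs a factor $\ell^{-(8+d)/p}$, and $p$ may be taken large. Finally, bound the envelope by a weighted sum of indicators of balls of radius $\ell$.\qed

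\subsection{Proof of Proposition \ref{hold}}

Write $O=O_{s,t}$. For $\ell\le\sqrt\tau$ put $\mathcal O=\|\<\cE_{x,\ell},O\>\|_p$. For a packet $f$ of size $1$ at $(x,\ell)$, formulas \eqref{tan} and \eqref{br}, BDG and Lemma \ref{mass} give
\begin{equation}\label{boot}
\|\<f,O\>\|_p\le C_x\big(\ell^{2-d-\eps}\mathcal O^{1/2}+\ell^{4-d-\eps}+\ell^{1-d}\mathcal O\big).
\end{equation}
Choose $j_0$ with $2^{-j_0}\le\sqrt\tau<2^{1-j_0}$. Lemma \ref{mass} also gives $\mathcal O\le C_x\tau\ell^{2-\eps}$ and $\|O*\psi_{j_0}(x)\|_p\le C_x\tau^{\alpha-\eps}$.

We claim that $\mathcal O\le C_x\tau^\alpha\ell^{d-\eps}$. For $d=2$ this has just been shown. For $d=3$, inserting the bound on $\mathcal O$ into \eqref{boot} and summing gives $\|O*\psi_j(x)\|_p\le C_x\tau^{1/2}2^{j\eps}$ for $j\ge j_0$. Take a Schwartz function $\vartheta\ge1_{B(0,1)}$ with Fourier support in $B(0,1)$. Then
\[
O(B(x,2^{-j}))\le\int\vartheta(2^j(x-z))\,O*\psi_j(z)\,dz,
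\]
and the claim follows.

Now \eqref{boot} yields $\|\<f,O\>\|_p\le C_x\ell^{\alpha-\eps}\tau^{\alpha/2}$. So $O*\psi_j(x)$ converges in $L^p$ to a limit $\Lambda^x_{s,t}$ obeying the first bound. For the second bound, note that $\chi_j(x-\cdot)-\chi_j(z-\cdot)$ is a packet of size $2^j|x-z|$ when $2^j|x-z|\le1$. The term $O*\psi_{j_0}$ contributes at most $C_x|x-z|\tau^{\alpha-1/2-\eps}$. Summing over $j$ gives the bound. Kolmogorov's criterion provides a continuous version. It is the density of $O$ because $O*\psi_j\to O$ as distributions.\qed

\subsection{Proof of Lemma \ref{pde}}

For any nonnegative source, Jensen's inequality shows that $g(v)=P_{s-v}U_{T+v}(y)$ satisfies $g(v)\ge g(0)+\frac12\int_0^vg^2$. So if $P_sU_T(y)>2/s$, then $U_{T+s}(y)=\infty$ and $U_{T+v}\notin L^1$ for some $v<s$. This is Kaplan's criterion. It gives $\theta_*<\infty$, and $P_sU^\theta_T\le2/s$ for $\theta<\theta_*$.

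On $[0,1]$, $u_1^*$ is bounded in $L^1\cap L^2$, and
\[
\Big\|\int_0^tP_{t-s}(U_s^2)\,ds\Big\|_{L^1\cap L^2}\le C\sup_s\|U_s\|_{L^2}^2,
\]
because $\|\varphi_s\|_{L^2}=Cs^{-3/4}$. For small $\theta$, Picard iteration gives $\|U^\theta_1\|_{L^1\cap L^2}\le C\theta$. Hence $\int_0^\infty\|P_sU^\theta_1\|_{L^\infty}ds\le1$, and \eqref{weis} gives $U^\theta_{1+s}\le2P_sU^\theta_1$. Thus $\theta_*>0$.

Note also that $\|U^\theta_T\|_{L^1}$ is nondecreasing in $T$. By induction, $u_k^*(T)$ is a mixture of densities $\varphi_v$ with $v\le T$.

(a) Choose $\theta<\theta'<\theta_*$, and put $\lambda=\theta/\theta'$, $V=U^\theta$ and $\bar U=U^{\theta'}$. The power series gives $V\le\lambda\bar U$. The Feynman--Kac formula with potential $V/2$, followed by H\"older's inequality, gives
\[
V_{1+t}(x)\le\E_x\Big[\bar U_1(\sB_t)\exp\Big(\frac\lambda2\int_0^t\bar U_{1+t-s}(\sB_s)ds\Big)\Big]\le\bar U_{1+t}(x)^\lambda\,P_t\bar U_1(x)^{1-\lambda}.
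\]
Hence $P_sV_{1+t}\le Cs^{-\lambda}(s+t)^{-3(1-\lambda)/2}$, and so
\[
\int_0^\infty\|P_sV_{1+t}\|_{L^\infty}ds\le Ct^{-(1-\lambda)/2}.
\]
Fix $t$ so that this is at most $1$. Then \eqref{weis} gives $V_{1+t+s}\le2P_sV_{1+t}$, which proves both bounds for $V$.

For a general source with $\int f_s\le1_{\{s\le1\}}$, induction in \eqref{uk} gives $|\hat u_k|\le\hat u_k^*$. Therefore $\|U_T\|_{L^1}\le\|V_T\|_{L^1}$ and $\|U_T\|_{L^\infty}\le V_T(0)$.

(b) Choose $T\ge1$ with $U^\theta_T\notin L^1$. The mixture property gives $P_1U^\theta_T(0)=\infty$. By Fatou's lemma, applied inductively in \eqref{uk}, the solution with source $\varphi_v1_{\{s\le1\}}$ has $P_1U_T(0)>2$ for small $v$. Kaplan's criterion gives $U_{T+1}(0)=\infty$.\qed

\subsection{Proof of Lemma \ref{tree}}

Let $L=\lfloor\sqrt{\log(R/r)}\rfloor$ and $m=(R/r)^{1/L}$. Inside the box choose about $m^2/8$ boxes of size $R/m$, at mutual distance at least $R/m$. Repeat this for $L$ generations and pick one point in each final box. Two points that first separate in generation $k$ are at distance at least $rm^{L-k}$. Their increment thus has variance at least $2v(L-k)(\log m-C)$.

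Attach independent centered Gaussian variables of variance $v(\log m-C)$ to the boxes of generations $1,\dots,L-1$, and sum them along branches. By Sudakov--Fernique, $\E\max\sG$ dominates the expected maximum of these sums. Choosing the best child at each generation shows that the latter is at least $(1-o(1))(L-1)\sqrt{v\log m}\,\sqrt{4\log m}$.\qed

\subsection{Proof of Lemma \ref{lind}}

Stop $\cN$ and $\Theta$ at $t_1$, or earlier if the bracket error reaches $e^{-\eps n}$. From then on continue $\cN$ by an independent Brownian motion of covariance $\Sigma$, and $\Theta$ at unit speed. We may thus assume that $\zeta<\infty$ and that the error is surely at most $e^{-\eps n}$.

Let $\vartheta$ be smooth, with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
\[
F(x)=\vartheta\Big(n^{-2}\log\sum_i2\cosh\big(n^2(x_i+\mathsf b_i)\big)-q\Big).
\]
For large $n$, $F$ lies between the indicators of $\{\max|x_i+\mathsf b_i|\le q\}$ and $\{\max|x_i+\mathsf b_i|\le q+2\}$. Moreover $\sum|\partial_{ij}F|\le Cn^2$ and $\sum|\partial_{ijk}F|\le Cn^4$.

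Cut time at the instants when $\Theta$ reaches $k\lambda/L$, where $L=\lceil n^{16}\rceil$. Each increment $\Delta$ of $\cN$ is a martingale difference whose conditional covariance is within $2e^{-\eps n}$ of $\lambda\Sigma/L$, entry by entry. The exponential inequality gives $\E\max_i|\Delta^i|^3\le C(n^2/L)^{3/2}$. Replace the increments one at a time, starting from the last, by independent Gaussian vectors of covariance $\lambda\Sigma/L$. Taylor's formula gives
\[
|\E F(\cN_\zeta)-\E F(\sqrt\lambda\,\sG)|\le CL\big(n^2e^{-\eps n}+n^4(n^2/L)^{3/2}\big)\to0 .
\]
Anderson's inequality removes the shift $\mathsf b$.\qed

\subsection{Proof of Lemma \ref{couple}}

Use the particle systems of (F3), approximating separately the parts of $\nu$ inside and outside $B(y,\delta)$. Put $\beta_s=\int_0^s\int h(w-y)W(dw,du)$. Let $z(\cdot)$ be the ancestral path of a particle and $\sB$ the Brownian motion driving it. If $z(0)\in B(y,\delta)$, give the particle a companion at $z(0)+c(y)\sB_s$. The companions form a branching Brownian motion which is independent of $W$ and converges to $Z$.

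Along an ancestral line, the difference $z(s)-z(0)-c(y)\sB_s-\beta_s$ is a martingale with bracket at most $C\int_0^s|z(u)-y|du$. For $s\le S\le\delta^2$, its $L^{2p}$ norm is therefore at most $C_p\sqrt{S\delta}$.

Call a particle \emph{bad} at time $s$ in either of two cases: it has a companion and this difference exceeds $\varrho$, or it has none and lies in $B(y,\delta/2)$. For a line starting at $w\notin B(y,\delta)$, the second case has probability at most $C_p(S/|w-y|^2)^p$. Let $\cD$ be the integral over $[0,S]$ of the mass of the bad particles. The branching is critical and independent of the motion, so $\E\cD$ is obtained by integrating these one-particle probabilities against the initial measure. This gives the stated bound.

Inequalities \eqref{ca} and \eqref{cb} hold for the particle systems, by comparing each particle that is not bad with its companion. The joint laws of the two systems, $\beta$ and $\cD$ are tight, because each marginal is tight. Both inequalities, the independence and the bound on $\E\cD$ pass to any limit point.\qed

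\end{document}
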